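# Coloring with Δ − k Colors in One Pass and Õ(n(k+1)) Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge 0$ we give a one-pass streaming algorithm that, given an $n$-vertex graph of maximum degree $\Delta$, finds a proper $(\Delta-k)$-coloring or reports that none exists. It uses $O(nk\log^{7/2}n+n\log^5 n)$ bits and supports edge deletions. This is optimal up to polylogarithmic factors. Such algorithms were previously known for $k=0$ (Assadi, Kumar and Mittal) and $k=1$ (Flin and Halldórsson). The latter authors asked whether $n\cdot\mathrm{poly}(k,\log n)$ space suffices for $k\ge2$.

## 1. Introduction

Let $G$ be a simple graph on $V=[n]$ with maximum degree at most $\Delta$. We want to color it with $q\le\Delta$ colors. Throughout,
$$k=\Delta-q .$$
The numbers $n,\Delta,q$ are given, and the edges arrive in an arbitrary order fixed in advance. In a *dynamic* stream, each update inserts an absent edge or deletes a present one, and $G$ is the final graph. Space is measured in bits, and logarithms are base 2.

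### Previous results

- Assadi, Chen and Khanna [ACK19] found a $(\Delta+1)$-coloring in one pass and $\tilde O(n)$ space.
- Assadi, Kumar and Mittal [AKM23] solved the case $k=0$ (Brooks' theorem) in one pass with $O(n\log^7 n)$ bits.
- Flin and Halldórsson [FH26] gave a one-pass $\tilde O(n)$-space algorithm for $k=1$. It colors graphs with large $\Delta$ and no $\Delta$-clique, which are $(\Delta-1)$-colorable by a theorem of Reed [Ree99]. They also proved that $\Omega(n(k+1))$ space is necessary when $q>(\Delta+1)/2$.

Flin and Halldórsson left open every $k\ge2$, and asked specifically whether $n\cdot\mathrm{poly}(k,\log n)$ space suffices.

### New results

We answer this question for all $k$, with the optimal, linear, dependence on $k$.

**Theorem 1.** Fix $\gamma>0$. For all $1\le q\le\Delta<n$ there is a randomized one-pass algorithm for dynamic streams that uses
$$O\big(nk\log^{7/2}n+n\log^5n\big)$$
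bits and, with probability at least $1-n^{-\gamma}$, outputs a proper $q$-coloring of $G$ or correctly reports that none exists.

For $k=0$ this improves the space bound of [AKM23], and for $k=1$ it contains the algorithmic theorem of [FH26]. It also covers $k\gg\sqrt\Delta$, beyond the range of the Molloy–Reed characterization of $(\Delta-k)$-colorable graphs [MR14].

We can sometimes determine the logarithmic factors as well.

**Theorem 2.** In the same model and with the same success probability:

(a) $O(nk\log n+n\log^3n)$ bits suffice to decide whether $G$ is $q$-colorable.

(b) $O(nk\log n+n\sqrt\Delta\log^3n)$ bits suffice to also find a coloring.

**Theorem 3.** Let $3\le q\le\Delta\le n/8$ and $0<\delta\le1/3$. Consider a one-pass algorithm for insertion-only streams with error probability $\delta$ that either decides $q$-colorability or $q$-colors every $q$-colorable input. It must use
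$$\Omega\Big(n(k+1)\log\min\Big\{\frac1\delta,\frac n{k+1}\Big\}\Big)\text{ bits.}$$

Thus for $3\le q\le\Delta\le n/8$, the one-pass space complexity of $q$-coloring is $\tilde\Theta(n(\Delta-q+1))$. In this range, with error $1/n$, it is exactly $\Theta(nk\log n)$ for deciding when $\log^2n\le k\le n^{0.99}$, and for coloring when $\sqrt\Delta\log^2n\le k\le n^{0.99}$.

Our algorithms run in polynomial time apart from calls to a deterministic *offline routine*. This routine $q$-colors a given induced subgraph of $G$ or reports that this is impossible. Exhaustive search does this with $O(n\log n)$ extra bits. For $k=0$ it can be done in polynomial time [Lov75]. In general the problem is NP-hard even offline.

### Method and credit

Call two vertices *twins* if their closed neighborhoods differ in at most $s$ places, where $s$ is somewhat larger than $k$. A vertex with many twins has a neighborhood that can be recovered from a small sketch.

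Algorithm A repeatedly recovers and deletes such vertices. We show that *every* $q$-coloring of the deleted part extends to the rest. The lists of colors left for the remaining vertices are known only after the stream, and handling this costs an extra $\tilde O(n\sqrt\Delta)$ bits. That is affordable when $k$ is about $\sqrt\Delta$ or larger.

Algorithm B handles smaller $k$. It isolates near-cliques, colors the rest of the graph first, and then colors the near-cliques by matchings.

The twin-peeling argument is the main new idea. We also use the following known ideas, and prove the versions we need:

- palette sparsification and the matching view of near-cliques [ACK19];
- sparse recovery of a neighborhood against a reference set [AKM23];
- palettes of unequal random sizes [AY26], see also [McG26];
- saving colors by a random partial coloring [MR97], including the treatment of unequal lists [KP20, AA20, HKNT22];
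- treating color classes of a near-clique as single vertices, and forcing its high-degree outside neighbors to have distinct colors [MR14].

## 2. Tools

Write $N[v]=N(v)\cup\{v\}$, and write $\oplus$ for symmetric difference. Let $C_0\ge1000$ be a sufficiently large constant, and set
$$\lambda=\lceil C_0\log n\rceil,\qquad \kappa=k+\lambda,\qquad \sigma=10^8\kappa .$$
"With high probability" (w.h.p.) means with failure probability at most $n^{O(1)}e^{-\Omega(\lambda)}$, where the implicit constants do not depend on $C_0$. This notion is closed under polynomial union bounds. Choosing $C_0$ large makes the final failure probability at most $n^{-\gamma}$.

### 2.1 Probability

We use Chernoff bounds for a sum $X$ of independent variables in $[0,b]$:

- if $\mathbb EX\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/(3b)}$;
- if $\mathbb EX\ge\mu$, then $\Pr[X\le\mu/2]\le e^{-\mu/(8b)}$.

We also need an adaptive version. If indicators $I_1,I_2,\dots$ are revealed in order and $\pi_i=\Pr[I_i=1\mid\text{past}]$, then
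$$\Pr\Big[\sum\pi_i\ge\mu\ \text{ and }\ \sum I_i\le\mu/2\Big]\le e^{-\mu/8}.\tag{1}$$
This is Markov's inequality for the supermartingale $\exp\sum_i\big((1-1/e)\pi_i-I_i\big)$.

Let $M$ be the least power of two with $M\ge64n$. Let $\mathcal D$ be the distribution on $\{1,2,4,\dots,M\}$ with $\Pr[X\ge r]=1/r$ for each power of two $r\le M$. Then
$$\frac1{2x}\le\Pr[X\ge x]\le\frac1x\quad(1\le x\le M),\qquad \mathbb EX=1+\tfrac12\log M\le\lambda .$$
By Chernoff, the sum of $n$ independent samples from $\mathcal D$ is at most $2n\lambda$ w.h.p.

The sizes of our data structures depend on random choices made before the stream. We abort in the unlikely event that they exceed the stated bounds.

### 2.2 Sparse recovery

Fix an odd prime $p\in(n,2n]$ and a prime $p'\ge2^\lambda$ with $O(\lambda)$ bits. Choose $z\in\mathbb F_{p'}$ uniformly. A *sketch of capacity $r$* of $x\in\mathbb Z^n$ consists of the sums $\sum_jx_jj^i \bmod p$ for $0\le i<2r$, together with the fingerprint $\sum_jx_jz^j\bmod p'$.

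This sketch is linear in $x$, takes $O(r\log n)$ bits, and contains the sketches of all smaller capacities. Capacities above $n$ are replaced by $n$. A sketch of a set means a sketch of its indicator vector.

Given the sketch of $x\in\{-1,0,1\}^n$, we can either recover $x$ or report that it has more than $r$ nonzero entries. Indeed, standard syndrome decoding recovers $x$ in polynomial time if it has at most $r$ nonzero entries (see [AKM23, §3.2]). We check the decoder's candidate against the fingerprint, and a wrong candidate passes with probability at most $n/p'$.

We make polynomially many such calls. In the execution in which every call is answered correctly, the vectors and candidates do not depend on $z$. So w.h.p. the real execution coincides with it. From now on we treat all calls as correct.

### 2.3 Neighborhood sketches and twins

Let $s\ge10\sigma$ be an integer parameter. Each vertex $v$ draws $b_v\sim\mathcal D$ independently. We maintain its degree and a sketch of $N[v]$ with some capacity
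$$r_v\ge2s+2\lambda b_v .$$

In a graph $F$, vertices $u,v$ are **twins** if $|N_F[u]\oplus N_F[v]|\le s$. Every vertex is its own twin. A vertex $v$ is **exposed** in $F$ if $\deg_F(v)\le s$ or $v$ has at least $\deg_F(v)/2$ twins.

**Lemma 4.** Let $F=G[W]$, where $W$ does not depend on the $b_v$. Suppose we know $W$ and all edges with an endpoint outside $W$. Then we can:

1. decide whether $u,v$ are twins in $F$, and if so find $N_F[u]\oplus N_F[v]$;
2. decide which vertices are exposed in $F$;
3. w.h.p., for every exposed $v$, find a twin $u$ with $|N_F[u]|\le r_u$, and hence recover $N_F[u]$ and $N_F[v]$.

*Proof.* Subtracting the known edges gives the degrees and sketches for $F$. For (1), subtract the sketches of $u$ and $v$ and decode with capacity $s$. Part (2) follows.

For (3), put $d=\deg_F(v)$. If $d\le s$, take $u=v$. Otherwise every twin $u$ has $|N_F[u]|\le d+1+s\le2d$, so it suffices that $b_u\ge d/\lambda$. This has probability at least $\lambda/(2d)$. It fails for all of the at least $d/2$ twins with probability at most $e^{-\lambda/4}$. ∎

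### 2.4 Palettes

For all $v\in V$ and $c\in[q]$, draw $w_v$, $g(v,c)$ and $g'(v,c)$ from $\mathcal D$. These *palette variables* are independent of each other and of the $b_v$. For a power of two $h\le q$, define
$$P_h(v)=\{c\in[q]:\ g(v,c)\ge64h\ \text{ or }\ \lambda w_v\,g'(v,c)\ge h\}.$$
These sets shrink as $h$ grows, and they are independent for different vertices. Moreover,
$$\Pr[c\in P_h(v)\mid w_v]\le\frac{2\lambda w_v}h,\qquad\Pr[c\in P_h(v)]\le\frac{2\lambda^2}h.\tag{2}$$

Fix a power of two $h_0\le q$. We store all $w_v$, and the triples $(c,g(v,c),g'(v,c))$ for $c\in P_{h_0}(v)$. For each $v$ and each power of two $h\in[h_0,q]$, we maintain a sketch of capacity $\lceil 64\lambda^3w_vq/h\rceil$ of
$$\Gamma_h(v)=\{u\in N(v):P_h(u)\cap P_h(v)\neq\emptyset\}.$$

**Lemma 5.** W.h.p. this takes $O(n(q/h_0)\log^5n)$ bits.

Let $W$ be a known set, independent of the palette variables, and suppose all edges with an endpoint outside $W$ are known. Then w.h.p. we can recover $\Gamma_h(v)\cap W$ for every $v\in W$ and every power of two $h\in[h_0,q]$ with $|N(v)\cap W|\le4h$.

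*Proof.* Condition on $w_v$. By (2) and Chernoff, $|P_h(v)|\le4\lambda w_vq/h$ w.h.p. Since $\sum_vw_v\le2n\lambda$ w.h.p., the palette sizes and capacities sum to $O(n\lambda^4q/h_0)$. This gives the space bound.

Now also condition on $P_h(v)$, assuming it satisfies the size bound. The events $u\in\Gamma_h(v)$ are independent for $u\in N(v)\cap W$. By (2), the expected number that occur is at most
$$4h\cdot\frac{4\lambda w_vq}h\cdot\frac{2\lambda^2}h=\frac{32\lambda^3w_vq}h .$$
So w.h.p. $|\Gamma_h(v)\cap W|$ is within the capacity. Subtract the known set $\Gamma_h(v)\setminus W$ and decode. ∎

## 3. A list-coloring lemma

Let $F$ be a graph on a subset of $V$, with lists $L(v)\subseteq[q]$. In this section, neighborhoods are taken in $F$. Put $d_v=\deg_F(v)$ and $\ell_v=|L(v)|$. Let $h_v$ be the largest power of two with $h_v\le\ell_v$, and write $P(v)=P_{h_v}(v)$.

A neighbor $u$ of $v$ is **useful** for $v$ if
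$$\ell_u<\ell_v,\qquad\text{or}\qquad\ell_u\ge\ell_v+\sigma,\qquad\text{or}\qquad|N[v]\setminus N[u]|\ge\sigma .$$

**Lemma 6.** Let $F$ and $L$ be independent of the palette variables. Suppose every vertex $v$ satisfies both of the following.

- **(H1)** $\ell_v\ge\sigma$ and $d_v\le\ell_v+k$.
- **(H2)** Either $d_v\le\ell_v-\sigma$, or $v$ has at least $\ell_v/20$ useful neighbors.

Then w.h.p. the procedure below properly colors $F$, giving each $v$ a color in $L(v)\cap P(v)$. It needs only the edges $uv$ with $P(u)\cap P(v)\ne\emptyset$.

**Step 1.** Run rounds $c=1,\dots,q$. A vertex $u$ *bids* in round $c$ if it has not bid before, $c\in L(u)$, and $g(u,c)\ge64h_u$. A bidder $u$ receives color $c$ unless a neighbor $y$ with $h_y\ge h_u$ also bids in that round.

**Step 2.** Call $v$ *late* if $w_v\ge\ell_v/(500\kappa)$, and *early* otherwise. Process the uncolored early vertices by increasing $w_v$, and then the uncolored late vertices by decreasing $\ell_v$. Break ties by index. A color of $L(v)$ is *available* if no neighbor of $v$ currently has it. At its turn, $v$ takes the least available color $c$ with $\lambda w_vg'(v,c)\ge h_v$. If there is none, the procedure fails.

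*Proof.* The coloring is always proper. A vertex $v$ only ever tries colors in $P(v)$, so only the stated edges matter. We will prove the following.

> **Claim.** W.h.p., every vertex $v$ processed in Step 2 has at least $\ell_v/(500w_v)$ available colors at its turn.

The claim implies the lemma. The execution before $v$'s turn does not depend on $g'(v,\cdot)$. If $\lambda w_v\ge h_v$, every available color is acceptable. Otherwise each is acceptable independently with probability at least $\lambda w_v/(2h_v)$. So the probability that $v$ has the claimed number of available colors and still fails is at most $e^{-\lambda/1000}$.

To prove the claim, put $p_u=1/(64h_u)$. Then
$$\frac1{64\ell_u}\le p_u\le\frac1{32\ell_u},\qquad d_u\le2\ell_u\le4h_u .$$
Let $U$ be the set of vertices that never bid. The events $u\in U$ are independent of each other and of the variables $w$. Each has probability at least $31/32$.

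Let $\mathrm{sav}(v)\ge 0$ be the number of neighbors of $v$ colored in Step 1, minus the number of distinct colors of $L(v)$ that they receive. Let $\mathrm{unc}(v)$ be the number of uncolored neighbors at $v$'s turn. The number of available colors is then at least
$$\ell_v-d_v+\mathrm{sav}(v)+\mathrm{unc}(v)\ \ge\ \mathrm{sav}(v)+\mathrm{unc}(v)-k.\tag{3}$$

**Early vertices.** Condition on $w_v$, where $\ell_v/w_v>500\kappa$. If $d_v\le\ell_v/2$, the claim is immediate.

Otherwise, count the neighbors $u\in U$ with $w_u\ge2w_v$. All of them are uncolored at $v$'s turn. Their expected number is at least
$$\frac{\ell_v}2\cdot\frac{31}{32}\cdot\frac1{2w_v}\ge\frac{\ell_v}{5w_v}\ge100\kappa .$$
So w.h.p. $\mathrm{unc}(v)\ge\ell_v/(10w_v)$. Since $k<\ell_v/(500w_v)$, the claim follows from (3).

**Late vertices.** Here it suffices to find $\kappa$ available colors. This is immediate if $d_v\le\ell_v-\sigma$. So assume that $v$ has at least $\ell_v/20$ useful neighbors.

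Suppose first that
$$\sum_{u\in N(v):\ \ell_u<\ell_v}\frac1{\ell_u}\ge\frac1{60}.\tag{4}$$
A vertex $u$ is late with probability at least $250\kappa/\ell_u$. So the expected number of late neighbors $u\in U$ with $\ell_u<\ell_v$ is at least $\frac{31}{32}\cdot\frac{250}{60}\kappa\ge4\kappa$. All of them come after $v$. Hence w.h.p. $\mathrm{unc}(v)\ge2\kappa$, which suffices by (3).

Now suppose that (4) fails. We show that $\mathrm{sav}(v)\ge2\kappa$ w.h.p.

Fewer than $\ell_v/60$ neighbors have shorter lists than $v$. So the set $Q$ of useful neighbors $u$ with $\ell_u\ge\ell_v$ has size at least $\ell_v/30$. Also,
$$\sum_{u\in N(v)}p_u\le\frac1{32}\Big(\frac1{60}+\frac{d_v}{\ell_v}\Big)\le\frac3{32}.\tag{5}$$

A *witness* is a pair $(c,X)$ with $X\subseteq N(v)$, of one of two kinds:

- $X=\{u\}$ and $c\in L(u)\setminus L(v)$;
- $X=\{u,x\}$ with $u,x$ distinct and nonadjacent, and $c\in L(u)\cap L(x)$.

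Its *weight* is $\prod_{u\in X}p_u$. Let $\mu$ be the total weight of all witnesses.

*The total weight is at least $20\kappa$.* There are three cases.

(i) At least $\ell_v/60$ vertices $u\in Q$ have $j_u:=|L(u)\setminus L(v)|\ge\sigma/4$. Since $\ell_u\le\ell_v+j_u$ and $\sigma\le\ell_v$, each contributes
$$j_up_u\ge\frac{j_u}{64(\ell_v+j_u)}\ge\frac{\sigma}{320\ell_v}.$$
So $\mu\ge\sigma/19200$.

(ii) At least $\sigma/2$ neighbors $x$ have $|L(x)\setminus L(v)|\ge\ell_x/2$. Each contributes at least $1/128$, so $\mu\ge\sigma/256$.

(iii) Neither holds. Then at least $\ell_v/60$ vertices $u\in Q$ satisfy
$$|L(v)\setminus L(u)|\le|L(u)\setminus L(v)|<\sigma/4 .$$
Such a $u$ has $\ell_v\le\ell_u<\ell_v+\sigma/4$. Hence $p_u\ge1/(80\ell_v)$ and, because $u$ is useful, it has at least $\sigma$ non-neighbors $x\ne u$ in $N(v)$.

At least $\sigma/2$ of these $x$ have $|L(x)\cap L(v)|>\ell_x/2$, and therefore $|L(x)\cap L(u)|\ge\ell_x/2-\sigma/4\ge\ell_x/4$. Each such pair $\{u,x\}$ contributes at least $(\ell_x/4)p_xp_u\ge1/(20480\ell_v)$. There are at least $\ell_v\sigma/240$ such unordered pairs. So $\mu\ge\sigma/(5\cdot10^6)=20\kappa$.

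*Witnesses inside $U$ have weight at least $\mu/2$ w.h.p.* Let $\mu_u$ be the weight of the witnesses containing $u$. By (5), $\mu_u\le\ell_up_u(1+3/32)\le1$. Also $\sum_u\mu_u\le2\mu$.

The witnesses with $X\not\subseteq U$ have weight at most $\sum_{u\notin U}\mu_u$. This is a sum of independent variables in $[0,1]$ with mean at most $\mu/16$. So it is at most $\mu/2$ w.h.p.

*Many witnesses succeed.* Say that $(c,X)$ *succeeds* if, in round $c$:

- the bidders in $N(v)$ are exactly the members of $X$; and
- no neighbor $y$ of any $u\in X$ with $h_y\ge h_u$ bids.

In that case all of $X$ receives $c$, and color $c$ contributes at least 1 to $\mathrm{sav}(v)$. No color contributes a negative amount.

Condition on the rounds before $c$. Each vertex $y$ now bids independently, with probability $p_y$ or $0$. Suppose no member of $X$ has bid yet. The vertices that must not bid lie outside $X$, since $X$ is independent. Their bidding probabilities sum to at most
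$$\frac3{32}+\sum_{u\in X}\frac{d_u}{64h_u}\le\frac3{32}+\frac18<\frac12 .$$
So $(c,X)$ succeeds with conditional probability at least half its weight. For a fixed $c$, the success events of different witnesses are disjoint.

Let $I_c$ indicate that some witness succeeds in round $c$, and let $\pi_c$ be its probability given the earlier rounds. By the preceding paragraphs, $\sum_c\pi_c\ge\mu/4$ w.h.p. By (1), w.h.p.
$$\mathrm{sav}(v)\ge\sum_cI_c\ge\mu/8\ge2\kappa .$$
With (3), this proves the claim. ∎

## 4. Algorithm A: peeling

This section proves Theorem 2. Use neighborhood sketches with $r_v=2s+2\lambda b_v$, for a value $s\ge10\sigma$ chosen below.

**Peeling.** After the stream, start from $G$. While the current graph has an exposed vertex, take the one of least index, recover its current neighborhood, and delete it. Let $D$ be the set of deleted vertices, and let $H=G-D$.

The sequence of graphs in this process is determined by $G$ and $s$ alone. So Lemma 4 applies to each of them, and w.h.p. we learn every edge with an endpoint in $D$.

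These edges are stored implicitly. For each deleted $v$, we store its deletion time, the twin $u$ from Lemma 4(3), and the difference of their current neighborhoods, which has size at most $s$. The first time a vertex $u$ plays this role, we store its current neighborhood, which has size at most $r_u$. Its later neighborhoods are restrictions of that one. This supports adjacency queries, and uses at most a constant times the space of the sketches.

**Lists.** Given a proper $q$-coloring of $G[D]$, each $v\in V(H)$ has at least
$$q-(\Delta-\deg_H(v))=\deg_H(v)-k$$
colors that do not appear on its neighbors in $D$. Let $L(v)$ consist of the least $\deg_H(v)-k$ of them.

**Lemma 7.** $H$ and $L$ satisfy (H1) and (H2). Consequently, every proper $q$-coloring of $G[D]$ extends to $G$.

*Proof.* No vertex of $H$ is exposed. So $d_v=\deg_H(v)>s$, and $\ell_v=d_v-k\ge s/2\ge\sigma$. This gives (H1).

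More than $d_v/2$ neighbors $u$ of $v$ are not its twins, and we show that each of them is useful. If neither $\ell_u<\ell_v$ nor $\ell_u\ge\ell_v+\sigma$, then $0\le d_u-d_v<\sigma$. In that case
$$|N_H[v]\setminus N_H[u]|=\frac{|N_H[v]\oplus N_H[u]|-(d_u-d_v)}2>\frac{s-\sigma}2\ge\sigma .$$
This gives (H2). The procedure of Lemma 6 succeeds with positive probability, so an extension exists. ∎

**Proof of Theorem 2(a).** Take $s=10\sigma$. By Lemma 7, $G$ is $q$-colorable if and only if $G[D]$ is. The offline routine decides the latter. The space used is
$$O\Big(\sum_vr_v\log n\Big)=O(ns\log n+n\log^3n)=O(nk\log n+n\log^3n).\qquad∎$$

**Proof of Theorem 2(b).** Take $s=10\sigma+\lceil\sqrt\Delta\log^2n\rceil$. If $\Delta\le s$, then $D=V$ and the offline routine finishes the job. Otherwise, also maintain the palette sketches, with $h_0$ the largest power of two that is at most $s/2$. Note that $h_0\le q$.

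Run the offline routine on $G[D]$. If $G[D]$ is not $q$-colorable, neither is $G$. Otherwise form the lists $L$. Both $H$ and $L$ are independent of the palette variables.

Each $v\in V(H)$ has $h_0\le h_v\le q$ and $\deg_H(v)\le4h_v$. So Lemma 5 recovers $\Gamma_{h_v}(v)\cap V(H)$.

Let $uv$ be an edge of $H$ with $P(u)\cap P(v)\neq\emptyset$, and say $h_v\le h_u$. Then $P(u)\subseteq P_{h_v}(u)$, so $u\in\Gamma_{h_v}(v)$. Thus we know every edge needed by Lemma 6, which colors $H$ w.h.p.

The space used is
$$O\Big(ns\log n+n\log^3n+n\frac\Delta s\log^5n\Big)=O\big(nk\log n+n\sqrt\Delta\log^3n\big).\qquad∎$$

## 5. Algorithm B: small k

**Proposition 8.** Let $s=10\sigma$, and suppose $\Delta\ge2000s^2\lambda$. Then the task of Theorem 1 can be solved with $O(nk\log^2n+n\log^5n)$ bits.

Put $\theta=\Delta/\lambda$. Since $s\ge10^9\lambda$ and $\lambda\ge1000$, we have the following estimates, which we use without further comment:
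$$k+1\le s,\qquad 2000s^2\le\theta\le\frac{\Delta}{1000},\qquad s\lambda\le10^{-12}\theta,\qquad s\lambda^2\le10^{-12}\Delta .$$

Use neighborhood sketches with $r_v=1000sb_v$. Use palette sketches with $h_0=h$, where $h$ is the largest power of two that is at most $q$. The space is $O(ns\log^2n+n\log^5n)$, as required.

Since $\Delta\le4h$, Lemma 5 with $W=V$ recovers all edges $uv$ with $P_h(u)\cap P_h(v)\ne\emptyset$. We call these the *conflict edges*. In this section, twins and unsubscripted neighborhoods refer to $G$.

### 5.1 Blocks

The *core* of a vertex $v$ is the set of its twins in $N[v]$. Call $v$ a *center* if $\deg(v)\ge\Delta-s$ and its core has size at least $0.9\Delta$.

Choose, greedily by index, a maximal family of centers with pairwise disjoint cores. Each chosen core $C$ defines a **block**
$$K=\{u\in V:\ |N[u]\cap C|\ge\tfrac34|C|\}.$$
Centers are exposed. So Lemma 4 lets us find the centers, their cores and the neighborhoods of core vertices, and hence the blocks.

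For $u\in K$, put $a_u=|K\setminus N[u]|$ and $e_u=|N[u]\setminus K|$.

**Lemma 9.** The blocks are disjoint, and every center lies in a block. A block $K$ with core $C$ satisfies:

1. $C\subseteq K$ and $\Delta+1-5s\le|K|\le q+5s$;
2. $a_x+e_x\le5s$ for every $x\in C$;
3. $e_u\le\min\{a_u+5s,\ \Delta/3\}$ for every $u\in K$.

*Proof.* Each $u\in K$ has $|N[u]\cap C|\ge0.675\Delta$. The chosen cores are disjoint and $|N[u]|\le\Delta+1$, so $u$ lies in only one block.

Let $v$ be the chosen center with core $C$. Any vertex $v'$ with $|N[v']\oplus N[v]|\le2s$ has $|C\setminus N[v']|\le2s$, and so lies in $K$. This covers every vertex of $C$. It also covers every center whose core meets $C$. By maximality, every center therefore lies in a block.

Each vertex of $K\oplus N[v]$ belongs to $N[x]\oplus N[v]$ for at least $|C|/4$ vertices $x\in C$. The latter sets have size at most $s$, so $|K\oplus N[v]|\le4s$. This gives (1) and (2).

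For (3), the inequality $|K|-a_u+e_u\le\Delta+1$ gives $e_u\le a_u+5s$. Also $e_u\le\Delta+1-0.675\Delta\le\Delta/3$. ∎

Call $u\in K$ **recovered** if $a_u+e_u\le r_u$. By subtracting the sketch of $K$ from that of $N[u]$, we identify these vertices and learn their neighborhoods. We store only the sets $N[u]\oplus K$. All other vertices, including those outside the blocks, are *unrecovered*.

Call $u\in K$ **heavy** if $a_u\ge100s$. A non-heavy vertex of $K$ has $e_u\le105s$ and is recovered. In particular, we can tell which vertices are heavy. Core vertices are not heavy.

### 5.2 Partitioning a block into classes

**Lemma 10.** W.h.p. we either find an induced subgraph that is not $q$-colorable, or partition every block $K$ into at most $q$ independent sets, called **classes**, such that:

1. each class has at most one unrecovered vertex and at most two heavy vertices;
2. at most $10s$ vertices of $K$ lie in classes of size greater than one.

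*Proof.* Let $Y$ be the set of heavy vertices of $K$.

*Case $|Y|\ge10s$.* Let $Y'$ consist of $10s$ vertices of $K$ with the largest values $a_u$. Each $u\in Y'$ has at least $a_u-10s\ge a_u/2$ non-neighbors $x\in K\setminus Y'$.

Each such $x$ has $a_x+e_x\le2a_u+5s\le3a_u$. So these vertices are recovered independently, each with probability at least
$$\Pr\Big[b_x\ge\frac{3a_u}{1000s}\Big]\ge\frac{100s}{a_u}.$$
The expected number recovered is at least $50s$, and w.h.p. at least $25s$ are.

Consider the graph of nonadjacent pairs in $K$ with at least one recovered endpoint. We know this graph. It has a matching of size $10s$, because $Y'$ can be matched greedily into $K\setminus Y'$. So any maximal matching has at least $5s$ pairs.

Take $5s$ such pairs as classes, and make all other vertices singletons. This gives $|K|-5s\le q$ classes.

*Case $|Y|<10s$.* We know all edges incident to $K\setminus Y$. Run the offline routine on $G[K\setminus Y]$, and stop if this graph is not $q$-colorable.

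Each $u\in Y$ has at most $|K|-a_u\le q-95s$ neighbors in $K$. So at least $95s$ colors are absent from its neighbors in $K\setminus Y$. Greedily give the vertices of $Y$ distinct such colors. The resulting color classes each contain at most one heavy vertex, so they satisfy (1).

Split classes until there are exactly $\min\{q,|K|\}\ge|K|-5s$ nonempty ones. Then $\sum_X(|X|-1)\le5s$, where $X$ ranges over the classes. This gives (2). ∎

The classes do not depend on the palette variables, and we regard them as fixed from now on.

Give each class a **representative**: its unrecovered vertex if it has one, and its least vertex otherwise. Each vertex outside the blocks is its own representative. Note that
$$\text{the non-heavy vertices of a class send at most }10s\cdot105s\le\theta\text{ edges out of their block.}\tag{6}$$

### 5.3 Links

A vertex $u\notin K$ is **big for $K$** if it has at least $\theta$ neighbors in the core $C$ of $K$. We know which vertices are big, because core vertices are recovered.

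At most $5s|C|\le6s\Delta$ edges join $C$ to $V\setminus K$. So at most $6s\lambda$ vertices are big for $K$. A vertex is big for at most $\lambda$ blocks. A big vertex that lies in some other block is heavy, since $\theta>105s$.

Add an auxiliary edge, called a **link**, between any two vertices that are big for the same block, unless they lie in the same class. A vertex that is big for $j$ blocks has at most $6s\lambda j\le6s\lambda^2$ links. Linked vertices will receive different colors.

### 5.4 Coloring outside the blocks

Let $O$ be the set of vertices in no block. Let $F$ be $G[O]$ together with the links inside $O$. Give every vertex the list $[q]$. We check the hypotheses of Lemma 6.

If $u\in O$ is big for $j\ge1$ blocks, then
$$\deg_F(u)\le\Delta-j\theta+6s\lambda j\le\Delta-s.\tag{7}$$
Other vertices have no links. So all degrees in $F$ are at most $\Delta=q+k$, and (H1) holds.

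For (H2), let $v\in O$ have $\deg_F(v)>q-\sigma\ge\Delta-2\sigma$. By (7), $v$ is not big. Hence $N_F[v]=N[v]\cap O$, and this omits fewer than $2\sigma$ vertices of $N[v]$.

By Lemma 9, $v$ is not a center, although $\deg(v)\ge\Delta-s$. So its core has size less than $0.9\Delta$. Therefore at least $0.1\Delta-2\sigma\ge q/20$ of its $F$-neighbors $u$ are not its twins in $G$. Each of these is useful:

- If $u$ is big, then (7) gives $|N_F[v]\setminus N_F[u]|\ge\deg_F(v)-\deg_F(u)\ge8\sigma$.
- Otherwise $N_F[u]\subseteq N[u]$. Since $\deg(u)-\deg(v)\le2\sigma$, we have $|N[v]\setminus N[u]|\ge(s-2\sigma)/2=4\sigma$. So $|N_F[v]\setminus N_F[u]|\ge2\sigma$.

By Lemma 6, w.h.p. we can color $F$ using only the conflict edges and the links. Each $v\in O$ receives a color in $P_h(v)$.

### 5.5 Coloring the blocks

We color the blocks one at a time. Each class receives a single color, and classes of the same block receive distinct colors. A class with representative $r$ takes its color from
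$$T(r)=\{c\in[q]:\lambda g'(r,c)\ge h\}\subseteq P_h(r).$$
Each color belongs to $T(r)$ independently, with probability at least $\lambda/(2\Delta)$.

Call a color *free* for a class if it is not yet used in its block, and is not on any vertex adjacent or linked to a member of the class.

We can test whether a color $c\in T(r)$ is free. Links and edges at recovered vertices are known. The only other relevant edges join $r$ to an unrecovered vertex $y$ of color $c$. Such a $y$ is its own representative, so $c\in P_h(y)$ and $ry$ is a conflict edge.

We may therefore analyze the process as though it knew $G$. Its execution before it considers a class does not depend on that class's set $T(r)$.

Fix a block $K$ with core $C$. Call a class *plain* if it consists of a single vertex of $C$, and *special* otherwise. There are at least $|C|-10s$ plain classes, and at most $|K|-|C|+10s\le0.1\Delta+15s$ special ones.

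**Special classes.** Color these first, one by one. A class has at most two heavy vertices, and only those can have links. By Lemma 9(3) and (6), the number of colors that are not free is at most
$$\big(\tfrac23\Delta+\theta\big)+12s\lambda^2+(0.1\Delta+15s)\le0.8\Delta .$$
So at least $\Delta/10$ colors are free. The set $T(r)$ misses all of them with probability at most $e^{-\lambda/20}$. Give the class the least free color in $T(r)$.

**Plain classes.** Let $A$ be the set of vertices in plain classes. They have no links. Let $B$ be the set of colors not used on the special classes of $K$. There are at most $q$ classes, so $|A|\le|B|$.

Form a bipartite graph $J$ on $A\cup B$ by joining $x$ to $c$ when $c$ is free for $\{x\}$. By Lemma 9(2), each $x\in A$ is adjacent to all but at most $5s$ colors of $B$.

**Lemma 11.** W.h.p. every $c\in B$ has degree at least $\Delta/5$ in $J$.

*Proof.* We count the vertices of $C$ that have a neighbor of color $c$ outside $K$.

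First consider the vertices of color $c$ that are big for $K$. Because of the links, there is either at most one of them, or they are two heavy vertices of one class. A single vertex outside $K$ has fewer than $\frac34|C|$ neighbors in $C$. Two vertices of another block have at most $\frac23\Delta\le\frac34|C|$ in total.

Now consider the vertices outside $K$ that are not big for $K$. For each representative $r\notin K$, let $m_r$ count the edges between $C$ and those of them represented by $r$. By (6) and Lemma 10(1), $m_r\le3\theta$. Also $\sum_rm_r\le6s\Delta$.

A vertex can have color $c$ only if its representative $r$ has $c\in P_h(r)$. So these vertices block $c$ on at most
$$S=\sum_rm_r\,\mathbf 1[c\in P_h(r)]$$
vertices of $C$. The summands are independent. By (2),
$$\mathbb ES\le6s\Delta\cdot\frac{2\lambda^2}h\le48s\lambda^2\le\frac{\Delta}{200}.$$
Hence $\Pr[S\ge\Delta/100]\le\exp(-\Delta/(1800\theta))=e^{-\lambda/1800}$.

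So w.h.p. the degree of $c$ is at least $\frac14|C|-10s-\Delta/100\ge\Delta/5$. ∎

Keep an edge $xc$ of $J$ if $c\in T(x)$. The graph $J$ is independent of the sets $T(x)$ for $x\in A$. Condition on a graph $J$ satisfying Lemma 11. We show that w.h.p. the kept edges contain a matching covering $A$.

If they do not, Hall's theorem gives nonempty sets $X\subseteq A$ and $Z\subseteq B$ with $|X|+|Z|=|B|+1$ and no kept edge between them. There are two kinds of such pairs.

- Suppose $|Z|\ge\Delta/10$, and put $j=|X|$. Then $J$ has at least $j(\Delta/10-5s)\ge j\Delta/20$ edges between $X$ and $Z$. The pair is determined by $X$ and $B\setminus Z$, which have sizes $j$ and $j-1$.
- Suppose $|Z|<\Delta/10$, and put $j=|Z|$. Then $|A\setminus X|=j-1-(|B|-|A|)<j<\Delta/10$. So $J$ has at least $j\Delta/10$ edges between $X$ and $Z$. The pair is determined by $Z$ and $A\setminus X$.

For each $j$ there are at most $n^{2j}$ pairs of each kind. The failure probability is therefore at most
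$$2\sum_{j\ge1}n^{2j}\exp\Big(-\frac{\lambda}{2\Delta}\cdot\frac{j\Delta}{20}\Big)=O\big(n^2e^{-\lambda/40}\big).$$

Find such a matching, and give each $x\in A$ its matched color. This colors $K$ properly, consistently with all earlier colors and links. A union bound over the blocks proves Proposition 8. ∎

### Proof of Theorem 1

If $\Delta\ge2000(10\sigma)^2\lambda$, apply Proposition 8.

Otherwise $\sqrt\Delta=O((k+\log n)\sqrt{\log n})$, and Theorem 2(b) uses $O(n(k+\log n)\log^{7/2}n)$ bits.

Both bounds are $O(nk\log^{7/2}n+n\log^5n)$. Everything maintained during the stream is linear in the edge indicator vector, so deletions are supported. ∎

## 6. The lower bound

We prove Theorem 3. Compared with the bound in [FH26], it adds the logarithmic factor and covers all $q\ge3$. Put
$$d=k+1,\qquad m=\Big\lfloor\min\Big\{\frac1\delta,\frac n{4d}\Big\}\Big\rfloor\ge2,\qquad t=\Big\lfloor\frac n{4m}\Big\rfloor\ge d .$$
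Then $n/8\le tm\le n/4$.

Take $t$ left groups and $t$ right groups, each with $m$ vertices. Fix a $d$-regular bipartite pattern on the groups. For each of the $td$ pairs of groups in the pattern, insert an independent uniformly random perfect matching. The resulting graph $R$ is $d$-regular and bipartite. Its entropy is
$$td\log(m!)\ge\tfrac12\,tdm\log m .$$

Feed $R$ to the algorithm. Fix a left vertex $u$ and a right group paired with its group. Let $v^*$ be the unique neighbor of $u$ in that group. We identify $v^*$ from the memory state by trying different continuations of the stream. The continuations use standard clique gadgets on unused vertices.

**Decision algorithms.** For $v$ in the group, add a $(q-1)$-clique joined completely to $u$ and $v$. The maximum degree is $d+q-1=\Delta$.

If $v=v^*$, the graph contains a $(q+1)$-clique. Otherwise it is $q$-colorable: use color 1 on $u$ and $v$, color 2 on the other right vertices, color 3 on the other left vertices, and colors $2,\dots,q$ on the clique. So $m$ queries identify $v^*$.

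**Coloring algorithms.** For distinct $v,v'$ in the group, add the edge $vv'$ and a $(q-2)$-clique joined completely to $u,v,v'$. The maximum degree is again $\Delta$.

This graph is always $q$-colorable. One of $v,v'$, say $v$, is not adjacent to $u$. Color $R$ as above and use colors $3,\dots,q$ on the clique.

In every proper $q$-coloring, $u$ shares its color with exactly one of $v,v'$. Call that vertex the *answer* to the query. It is never $v^*$. Query all pairs in the group. If the $m-1$ pairs containing $v^*$ are answered correctly, then $v^*$ is the only vertex that is never an answer.

**Counting information.** In both cases, identifying $v^*$ relies on at most $m$ queries, each with a unique correct answer. Running $O(1)$ independent copies of the algorithm and taking majorities reduces the error of each such query to $\delta/100$. So $v^*$ is identified with error at most $m\delta/100\le1/100$.

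By Fano's inequality, the entropy of $v^*$ given the memory states and the random bits is at most
$$H_2(0.01)+0.01\log m\le0.1\log m,$$
where $H_2$ is the binary entropy function.

The $tdm$ values $v^*$ determine $R$, and the random bits are independent of $R$. So the $O(1)$ memory states together contain at least $0.4\,tdm\log m$ bits. This is $\Omega\big(n(k+1)\log\min\{1/\delta,\,n/(k+1)\}\big)$. ∎

## References

- **[AA20]** N. Alon and S. Assadi. Palette sparsification beyond (Δ+1) vertex coloring. *APPROX/RANDOM* 2020. arXiv:2006.10456.
- **[ACK19]** S. Assadi, Y. Chen and S. Khanna. Sublinear algorithms for (Δ+1) vertex coloring. *SODA* 2019. arXiv:1807.08886.
- **[AKM23]** S. Assadi, P. Kumar and P. Mittal. Brooks' theorem in graph streams: a single-pass semi-streaming algorithm for Δ-coloring. *TheoretiCS* 2 (2023), article 9. arXiv:2203.10984.
- **[AY26]** S. Assadi and H. Yazdanyar. Simple sublinear algorithms for (Δ+1) vertex coloring via asymmetric palette sparsification. *TheoretiCS* 5 (2026). arXiv:2502.17629.
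- **[FH26]** M. Flin and M. M. Halldórsson. Beyond Brooks: (Δ−1)-coloring in semi-streaming. *ICALP* 2026. arXiv:2605.07774.
- **[HKNT22]** M. M. Halldórsson, F. Kuhn, A. Nolin and T. Tonoyan. Near-optimal distributed degree+1 coloring. *STOC* 2022.
- **[KP20]** T. Kelly and L. Postle. A local epsilon version of Reed's conjecture. *J. Combin. Theory Ser. B* 141 (2020). arXiv:1911.02672.
- **[Lov75]** L. Lovász. Three short proofs in graph theory. *J. Combin. Theory Ser. B* 19 (1975).
- **[McG26]** A. McGregor. Asymmetric palette sparsification, slightly simplified. arXiv:2608.12289.
- **[MR97]** M. Molloy and B. Reed. A bound on the strong chromatic index of a graph. *J. Combin. Theory Ser. B* 69 (1997).
- **[MR14]** M. Molloy and B. Reed. Colouring graphs when the number of colours is almost the maximum degree. *J. Combin. Theory Ser. B* 109 (2014).
- **[Ree99]** B. Reed. A strengthening of Brooks' theorem. *J. Combin. Theory Ser. B* 76 (1999).
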